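# Integral modular data up to rank 13, by hand

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alekseyev, Bruns, Palcoux and Petrov classified the modular data of integral modular categories of rank at most 13 by a large computation. We give a short proof that uses no computer and no list of candidate types or fusion rings. One lemma also proves, in every rank, their conjecture that a prime dividing the dimension is at most the rank.

## 1. Introduction

Categories are over $\mathbb C$ and carry their positive spherical structure. Modular data $(S,T)$ are counted up to relabelling. The *type* is the list of dimensions of the simple objects, and $c$ is the central charge modulo 8.

**Theorem 1** ([ABPP]). *The non-pointed integral modular categories of rank at most 13 have exactly 19 modular data:*

| rank | dimension | type | modular data and models |
|---|---|---|---|
| 8 | 36 | $[1,1,2,2,2,2,3,3]$ | 6 with $c=0$, from $\mathcal Z(\mathrm{Vec}_{S_3}^\omega)$; 2 with $c=4$, from $C_2$-equivariantized Tambara–Yamagami categories of $C_3^2$ |
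| 10 | 36 | $[1,1,1,2,2,2,2,2,2,3]$ | 3 with $c=4$, from $SU(3)_3$, its complex conjugate and a zesting |
| 11 | 32 | $[1,1,1,1,2,2,2,2,2,2,2]$ | 8 with $c=\pm1$, from $SO(8)_2$, a zesting and their Galois conjugates |

*The pointed ones have exactly 64 modular data:*

| group | number for each group |
|---|---|
| $C_1$ | 1 |
| $C_2,\ C_3,\ C_5,\ C_7,\ C_9,\ C_3^2,\ C_{11},\ C_{13}$ | 2 |
| $C_4,\ C_6,\ C_8,\ C_2\times C_4,\ C_2^3,\ C_{10}$ | 4 |
| $C_2^2$ | 5 |
| $C_{12}$ | 8 |
| $C_2\times C_6$ | 10 |

**Previous proofs.** Ranks at most 6 were treated in [BR], and rank 7 in [BGNPRW]. The proof of Theorem 1 in [ABPP] starts from 4308 computer-generated types and passes through 30084 fusion rings, some found on a computing cluster. Ng, Rowell and Wen [NRW] reach rank 12, also by computer. Dong and Palcoux [DP] reach rank 14, using Theorem 1 and the lists of [ABPP] as input. I know of no earlier proof by hand.

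**What is new.** The proof below is new, and all of its arithmetic appears in the text. It has three steps.

1. An identity for a Gauss sum (§3) and a study of the largest simple object (§4) produce a nontrivial invertible object.
2. Counting the orbits of that object leaves four numerical cases, and in each its condensation is pointed (§5). This gives the three types.
3. A closed formula for $S$ then gives the modular data (§§6–7).

The inputs are general theorems valid in every rank (§2) and the existence of the named models. No lemma of [ABPP] and no earlier low-rank classification is used. Corollary 3, conjectured in [ABPP] and checked there by computer up to rank 21, is also new to my knowledge. The census of abstract fusion rings in [ABPP] is a separate result and is not reproved here.

**Borrowed ideas.** Equation (6) is the starting point of [ABPP], refining [BR]. Bounding primes by Galois orbits and condensing invertible objects are familiar from [BGNPRW, NRW, ABPP]. Galois averaging along a row of $S$ goes back to Burnside and Thompson for character tables; see also [GNN, DP]. Lemma 2(c) is closely related to a bound of Schopieray [Sch]. The indicator argument in §5 imitates Brauer and Fowler [BF].

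## 2. Standard facts

Let $\mathcal C$ be an integral modular category. Write $I$ for its set of simple objects, $\mathbf 1$ for the unit, $r=|I|$ for the rank, $d_i$ for the dimensions and $\theta_i$ for the twists. Put
$$D=\sum_i d_i^2,\qquad \tau=\sum_i d_i^2\theta_i=\sqrt D\,e^{2\pi \mathrm ic/8},\qquad \chi_i(j)=\frac{S_{ij}}{d_i},\qquad x_i=\frac D{d_i^2}.$$

**(A) The $S$-matrix** [EGNO, §§8.13–8.14]. The matrix $S/\sqrt D$ is symmetric and unitary, with $S_{\mathbf 1i}=d_i$ and $\overline{S_{ij}}=S_{ij^*}$. The $\chi_i$ are the distinct characters of the Grothendieck ring, and their values are cyclotomic integers. Hence
$$\sum_j|\chi_i(j)|^2=x_i\in\mathbb Z,\qquad\text{and}\qquad \sum_j\chi_i(j)d_j=0\ \text{ for } i\ne\mathbf 1.\tag{1}$$

**(B) Twists** [EGNO, §§8.13–8.18]. The numbers $\theta_i=\theta_{i^*}$ and $\tau/\sqrt D$ are roots of unity, and
$$\theta_i\theta_jS_{ij}=\sum_kN_{ij}^kd_k\theta_k,\tag{2}$$
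$$\sum_jS_{ij}\theta_jS_{jk}=\tau\,\theta_i^{-1}\theta_k^{-1}\,\overline{S_{ik}}.\tag{3}$$
The case $k=\mathbf 1$ of (3) reads
$$\sum_jS_{ij}d_j\theta_j=\tau\, d_i\theta_i^{-1}.\tag{4}$$

**(C) Galois symmetry.** Each $\sigma\in\mathrm{Gal}(\mathbb Q^{\rm ab}/\mathbb Q)$ permutes $I$ by $\sigma\circ\chi_i=\chi_{\sigma i}$. The twists have a common rescaling $t_i$ with $t_{\sigma i}=\sigma^2(t_i)$ [DLN, Theorem II]. Since $x_i$ is rational, (1) gives $d_{\sigma i}=d_i$. Also $\sigma\mathbf 1=\mathbf 1$, because $\chi_{\mathbf 1}$ is rational. Therefore
$$\sigma(S_{ij})=S_{\sigma i,j}=S_{i,\sigma j},\qquad\theta_{\sigma i}=\sigma^2(\theta_i).\tag{5}$$

**(D) Cauchy's theorem** [BNRW]. Every prime dividing $D$ divides the order of some $\theta_i$.

**(E) Burnside's theorem** [ENO, Theorem 1.6 and Proposition 4.5(iv)]. If $D>1$ has at most two prime divisors, there is a nontrivial invertible object.

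**(F) Bantay's formula** [NS]. For each $k$, the number $\nu_k=D^{-1}\sum_{i,j}N_{ij}^kd_id_j\theta_i^2\theta_j^{-2}$ is $0$ or $\pm1$.

**(G) Factorization** [M2]. A modular subcategory of $\mathcal C$ is a factor in a Deligne product decomposition of $\mathcal C$.

**(H) Condensation** [Br, M1]. Call an invertible object $g$ of prime order $\ell$ a *boson* if $\theta_g=S_{gg}=1$. The simple objects $i$ with $S_{gi}=d_i$ then span the $C_\ell$-equivariantization of a modular category $\mathcal M$ of dimension $D/\ell^2$. The forgetful functor $F$ to $\mathcal M$ preserves dimensions, twists and braidings. It gives a bijection between orbits of simple objects, under $g\otimes-$ on one side and under $C_\ell$ on the other:

- the members of a free $g$-orbit all map to one $C_\ell$-fixed simple object;
- a $g$-fixed simple object maps to the sum of a free $C_\ell$-orbit.

In particular $\mathcal M$ is integral.

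**(I) Siegel's theorem** [Si]. The conjugates of a totally positive algebraic integer other than 1 have mean at least $3/2$.

Finally, write $D=qm^2$ with $q$ square-free. Since $d_i^2\mid D$, the numbers $s_i=m/d_i$ are integers, and
$$x_i=qs_i^2,\qquad\sum_i\frac1{s_i^2}=q.\tag{6}$$

## 3. Primes and twists

In this section the rank is arbitrary. Let $p\ge5$ be a prime dividing $D$. Call $i$ *singular* if $p$ divides the order of $\theta_i$, and *regular* otherwise. Choose an integer $a$ that is a primitive root modulo every power of $p$. Let $\sigma$ raise roots of unity of $p$-power order to the power $a$, and fix those of order prime to $p$.

**Lemma 2.**

(a) *If $i$ is singular, its $\sigma$-orbit has length divisible by $(p-1)/2$, and $p\mid x_i$.*

(b) *If $p\nmid q$, there are at least $p-1$ singular objects.*

(c) *If $p\mid q$, then $\sum_{i\ \mathrm{regular}}d_i^2\le D/p$.*

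*Proof.* Let $\eta_i$ be the $p$-part of $\theta_i$. By (5), $\eta_{\sigma i}=\eta_i^{a^2}$, which gives the claim about orbit lengths. In particular, a singular $i$ has $\sigma i\ne i$. Now $\sigma$ acts trivially on cyclotomic integers modulo a prime $\mathfrak p$ above $p$. So
$$0=\sum_j\chi_{\sigma i}(j)\overline{\chi_i(j)}\equiv x_i\pmod{\mathfrak p}.$$
This proves (a).

Write $\sigma\sqrt D=\varepsilon\sqrt D$. Then $\varepsilon=-1$ if $p\mid q$, and $\varepsilon=1$ otherwise. By (5), $\sigma^2$ fixes $\tau$, hence also the root of unity $\tau/\sqrt D$. As $a^2\not\equiv1\pmod p$, this root of unity has order prime to $p$. Thus $\sigma\tau=\varepsilon\tau$.

Apply $\sigma$ to (4) and replace $i$ by $\sigma^{-1}i$. By (5),
$$\sum_jS_{ij}d_j\,\sigma(\theta_j)=\varepsilon\tau\, d_i\,\sigma^{-1}(\theta_i)^{-1}.$$
Take the Hermitian inner product of this vector identity with (4). Since $S/\sqrt D$ is unitary and $|\tau|^2=D$, we get
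$$\sum_jd_j^2\,\frac{\sigma(\theta_j)}{\theta_j}=\varepsilon\sum_id_i^2\,\frac{\theta_i}{\sigma^{-1}(\theta_i)}.$$
The left side is $W=\sum_jd_j^2\eta_j^{a-1}$, and the right side is $\varepsilon\sigma^{-1}(W)$. So
$$\sigma W=\varepsilon W.$$
Note that $\eta_j^{a-1}$ has the same order as $\eta_j$.

(b) Here $W$ is rational. If some $\eta_j$ has order at least $p^2$, the orbit of $j$ already has at least $p(p-1)/2$ elements. Otherwise $W$ is an integer combination of $p$-th roots of unity. Being rational, it has the same coefficient at each of the $p-1$ primitive ones. That coefficient is nonzero by (D).

(c) Here the mean of the conjugates of $W$ is 0. For a root of unity of $p$-power order, this mean is $1$, $-1/(p-1)$ or $0$, according as the order is $1$, $p$ or larger. If $R$ is the sum in (c), it follows that $0\ge R-(D-R)/(p-1)$. ∎

**Corollary 3.** *In any integral modular category, every prime $p$ dividing $D$ satisfies $p\le r$.*

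*Proof.* If $p\mid q$, then (6) gives $p\le q\le r$. If $p\nmid q$ and $p\ge5$, use Lemma 2(b) and count the unit as well. If $p\nmid q$ and $p\le3$, then $D\ge p^2\ge4$. This forces $r\ge3$, since $d^2\mid 1+d^2$ only for $d=1$. ∎

## 4. There is a nontrivial invertible object

**Proposition 4.** *If $1<r\le13$, then $\mathcal C$ has a nontrivial invertible object.*

*Proof.* Suppose $d_i\ge2$ for all $i\ne\mathbf 1$. Let $X$ be a simple object of largest dimension $d$, and put $x=x_X=qs_X^2$. Then $x\le12$, because $D<13d^2$. Since $D=xd^2$ and the unit also contributes to $D$, at most $x-1$ objects have dimension $d$.

The set $J=\{j\ne\mathbf 1:\chi_X(j)\ne0\}$ is a union of Galois orbits. For such an orbit $O$, let $d_O$ be the common dimension of its members, and put
$$a_O=\sum_{j\in O}\chi_X(j),\qquad w_O=\sum_{j\in O}|\chi_X(j)|^2.$$
By (5) these are rational integers. The terms of $w_O$ are the conjugates of a totally positive algebraic integer, each repeated equally often. So $w_O\ge|O|$ by the AM–GM inequality. Now (1) becomes
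$$\sum_Ow_O=x-1,\qquad\sum_Oa_Od_O=-1.\tag{7}$$
Thus the $d_O$ have greatest common divisor 1. In particular, $J$ contains at least two orbits, $x\ge3$, and $d\ge3$.

By (4), $\bigl|\sum_j\chi_X(j)d_j\theta_j\bigr|^2=D=xd^2$. The Cauchy–Schwarz inequality therefore gives
$$d^2\le1+\sum_{j\in J}d_j^2.\tag{8}$$

**Case 1: $x\in\{3,4,5,7\}$.** We first show that one of the following holds:

- (i) $J$ consists of two orbits and $|J|\le4$;
- (ii) $x=4$ and $J$ consists of three objects, on which $\chi_X$ takes the values $\pm1$.

For $x\le4$ this is immediate from (7). Let $x=p\in\{5,7\}$, so that $q=p$, and take $\sigma$ as in §3. As $1+d^2>D/p$, Lemma 2(c) shows that $X$ is singular. So the prime $(p-1)/2$ divides the length of the $\sigma$-orbit of $X$. This length is the least common multiple of the $\sigma$-orbit lengths of the values of $\chi_X$. Hence some value $y=\chi_X(j)$ has a $\sigma$-orbit of length at least $(p-1)/2$.

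Let $O$ be the Galois orbit of this $j$. Since $J$ contains another orbit,
$$(p-1)/2\le|O|\le w_O\le p-2.$$
A root of unity moved by $\sigma$ has at least $p-1$ conjugates, so $y$ is not a root of unity. By Kronecker's theorem $|y|^2\ne1$, and (I) gives $w_O\ge\frac32|O|$. Therefore $(|O|,w_O)$ is $(2,3)$ for $p=5$ and $(3,5)$ for $p=7$. By (7), the rest of $J$ is a single object, so (i) holds.

Next, $d_j\mid d$ for all $j\in J$. For $x\in\{3,5,7\}$ this is clear, since $d=m$. For $x=4$, the number $\chi_j(X)=\chi_X(j)s_j/2$ is an algebraic integer. If $s_j$ were odd, $\chi_X(j)/2$ would be one too, and the orbit of $j$ would have $w_O\ge4$, contrary to (7). So $d/d_j=s_j/2$ is an integer.

In case (i), the two dimensions $u<v$ are coprime divisors of $d$, so $d\ge uv\ge2v$. But (8) gives $d^2\le1+u^2+3v^2<4v^2$, a contradiction.

In case (ii), one of the three dimensions equals $d$, since otherwise (8) gives $d^2\le1+\frac34d^2$. By (7) the other two satisfy $d=\pm1\pm u\pm v$. They divide $d$, so they are coprime and $uv\le d\le1+u+v$. This forces $\{u,v\}=\{2,3\}$ and $d=6$. Then $D=144$, contrary to (E).

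**Case 2: $x\in\{10,11\}$.** Here $q=x$. At most $q-1$ of the $s_i$ equal 1, and $s_{\mathbf 1}=d\ge3$. So
$$\sum_i s_i^{-2}\le(q-1)+\tfrac{13-q}4+\tfrac19<q,$$
contrary to (6).

**Case 3: $x\in\{6,8,9,12\}$.** By (E), some prime $p\ge5$ divides $D$. It does not divide $q\in\{6,2,1,3\}$. By Lemma 2 there are at least four singular objects, and each has $p\mid s_i$.

Choose four of them. If $p=5$, their orbits have even length, and we choose two pairs with equal $s_i$ within each pair. The sum of $s_i^{-2}$ over the four is then either $\frac4{25}$ or at most $\frac2{25}+\frac2{100}=\frac1{10}$. If $p\ge7$, it is at most $\frac4{49}<\frac1{10}$.

Also $s_{\mathbf 1}=s_id_i\ge10$, where $i$ is any singular object. So the sum $\delta$ of $s_i^{-2}$ over the four objects and the unit satisfies
$$\delta\le0.11\qquad\text{or}\qquad0.16<\delta\le0.17.\tag{9}$$

At most eight objects remain, and they contribute $q-\delta$ to (6). Each has $s_i\ge s_X$, with equality at most $x-1$ times. Listing the largest sums allowed by these conditions gives the following table.

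| $x$ | $(q,s_X)$ | $q-\delta$ | $\delta$ |
|---|---|---|---|
| 6 | $(6,1)$ | $\le5+\frac34$ | $\ge0.25$ |
| 12 | $(3,2)$ | $\le\frac84$ | $\ge1$ |
| 8 | $(2,2)$ | $=\frac74+\frac19$ | $=\frac5{36}=0.138\ldots$ |
| | | or $\le\frac74+\frac1{16}$ | $\ge0.1875$ |
| 9 | $(1,3)$ | $=\frac89$ | $=\frac19=0.111\ldots$ |
| | | or $=\frac79+\frac1{16}$ | $=\frac{23}{144}=0.159\ldots$ |
| | | or $\le\frac79+\frac1{25}$ | $\ge\frac{41}{225}=0.182\ldots$ |

The inequalities for $x=8$ and $x=9$ include the cases with at most six objects of dimension $d$, because $\frac64+\frac29<\frac74$ and $\frac69+\frac2{16}<\frac79+\frac1{25}$. Every row contradicts (9). ∎

## 5. The three types

**Proposition 5.** *Let $\mathcal C$ be non-pointed of rank at most 13. Then $\mathcal C$ has a boson, of order $\ell$, whose condensation $\mathcal M$ is pointed. The pair $(\ell,\dim\mathcal M)$ is $(2,9)$, $(3,4)$ or $(2,8)$. The type of $\mathcal C$ is, respectively, that of rank 8, 10 or 11 in Theorem 1.*

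*Proof.* We use induction on $D$. By Proposition 4 there is an invertible object $g$ of prime order $\ell$. Put $\lambda_i=\chi_i(g)$, an $\ell$-th root of unity, and $I_\alpha=\{i:\lambda_i=\alpha\}$. By (A) and (2),
$$S_{gi,j}=\lambda_jS_{ij},\qquad\theta_{gi}=\theta_g\lambda_i\theta_i.\tag{10}$$
Applying the character $\chi_g(j)=\lambda_jd_j$ to $i\otimes j$ shows that $\lambda_k=\lambda_i\lambda_j$ whenever $N_{ij}^k\ne0$.

If $\lambda_g\ne1$, then $g$ generates a modular subcategory. Its complement in (G) has rank at most 6, so is pointed by induction, and then $\mathcal C$ is pointed. Hence $\lambda_g=1$, and $g$ preserves each $I_\alpha$. Now (10) gives $\theta_{g^k}=\theta_g^k$, while $\theta_{g^{-1}}=\theta_g$. So either $g$ is a boson, or $\ell=2$ and $\theta_g=-1$, in which case we call $g$ a *fermion*.

**Counting orbits.** Let $t\ge1$ be the number of free $g$-orbits in $I_1$, and $f$ the number of fixed objects in $I_1$. On $\mathbb C^I$, let $P$ be the permutation matrix of $g$ and let $\Lambda=\mathrm{diag}(\lambda_i)$. By (10), $SP=\Lambda S$, and transposing gives $P^{-1}S=S\Lambda$. So $S$ is an isomorphism
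$$\{v:Pv=\alpha v,\ \Lambda v=v\}\longrightarrow\{w:Pw=w,\ \Lambda w=\alpha w\}.$$
Comparing dimensions shows that $I_\alpha$ has exactly $t$ orbits for each $\ell$-th root of unity $\alpha\ne1$.

By (10), $g$ acts freely on $I_\alpha$ whenever $\alpha\ne\theta_g$. Each such $I_\alpha$ therefore consists of $t$ free orbits. It follows that $r=\ell^2t+f$ for a boson and $r\ge3t$ for a fermion. In both cases $t\le4$.

**Equal dimensions.** Fix an $\ell$-th root of unity $\alpha\ne\theta_g$. If $gi\ne i$, the rows of $S$ indexed by the $g^ki$ are orthogonal. By (10), this says $\sum_j\lambda_j^k|\chi_i(j)|^2=0$ for $0<k<\ell$. Hence
$$\sum_{j\in I_\beta}|\chi_i(j)|^2=x_i/\ell\qquad\text{whenever }\beta^\ell=1.$$
For $\beta=\alpha$ the terms are constant on free orbits, so $\ell^2\mid x_i$, that is, $\ell\mid s_i$. For $i=\mathbf 1$ we get $\sum_{j\in I_\beta}d_j^2=D/\ell$.

Summing over representatives of the $t$ orbits in $I_\alpha$ now gives
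$$\sum_i(s_i/\ell)^{-2}=q.$$
The terms other than 1 are at most $\frac14$ and have an integer sum. Since $t\le4$, either there are no such terms, or there are four, all equal to $\frac14$. So all objects of $I_\alpha$ have the same dimension $d$, and
$$D=\ell^2td^2.$$

**No fermion.** For a fermion, $\alpha=1$, so $d=1$ and $D=4t$. The $t$ orbits in $I_{-1}$ then contribute $2t$ to $D$. An invertible object is never fixed by $g$, so each orbit contributes at least 2, with equality only for a pair of invertible objects. Thus $\mathcal C$ would be pointed.

**The condensation is pointed.** So $g$ is a boson. From $\ell^2t+f\le13$ we get four possible pairs $(\ell,t)$. By (H), $\mathcal M$ has dimension $td^2$ and rank $t+\ell f$, and $C_\ell$ fixes exactly $t$ of its simple objects. In the first three cases below this rank is at most 13, so by induction it suffices to exclude the three non-pointed types.

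- $(\ell,t)=(2,3)$. The rank of $\mathcal M$ is at most 5.
- $(\ell,t)=(2,2)$. The rank is even and the dimension is $2d^2\ne36$.
- $(\ell,t)=(3,1)$. Both the rank and the number of invertible objects are $\equiv1\pmod3$. None of the three types has this property.
- $(\ell,t)=(2,1)$. Here $I_{-1}$ consists of two objects with opposite twists. By (F),
$$D\sum_{k\in I_1}\nu_kd_k=\Bigl|\sum_{i\in I_1}d_i^2\theta_i^2\Bigr|^2+\Bigl|\sum_{i\in I_{-1}}d_i^2\theta_i^2\Bigr|^2\ge\frac{D^2}4.$$
Hence $\sum_{I_1}d_k\ge D/4=\frac12\sum_{I_1}d_k^2$, that is, $\sum_{I_1}d_k(d_k-2)\le0$. The objects $\mathbf 1$ and $g$ contribute $-2$. The others are fixed by $g$, so have $d_k\ge2$, and any $d_k\ge3$ would contribute at least 3. So they all have dimension 2, and $\mathcal M$ is pointed by (H).

As $\mathcal M$ is pointed, $td^2=t+\ell f$. Also $d>1$, since otherwise $D=\ell^2t\le r$ and $\mathcal C$ is pointed. With $f\le13-\ell^2t$, the solutions are
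$$(\ell,t,d,f)=(2,1,3,4),\quad(3,1,2,1),\quad(2,2,2,3).$$
By (H), $I_1$ consists of $\ell t$ invertible objects and $f$ objects of dimension $\ell$. The other $(\ell-1)\ell t$ objects have dimension $d$. These are the three types. ∎

## 6. Pointed modular data

Pointed modular categories correspond to finite abelian groups $A$ with a nondegenerate quadratic form $Q:A\to\mathbb C^\times$ [EGNO, §8.4]. The modular data are $\theta_a=Q(a)$ and
$$S_{ab}=B(a,b)=\frac{Q(a+b)}{Q(a)Q(b)},$$
and they determine $(A,Q)$. Counting these forms is classical, and we include the count for completeness. Sylow subgroups are mutually orthogonal, so it suffices to treat groups of prime-power order.

- **$C_n$ with $n$ an odd prime power.** Here $Q(a)=\zeta^{a^2}$ with $\zeta$ a primitive $n$-th root of unity, determined up to $\zeta\mapsto\zeta^{u^2}$ for units $u$. There are 2 classes.
- **$C_3^2$.** The discriminant gives 2 classes, $\zeta_3^{ab}$ and $\zeta_3^{a^2+b^2}$, where $\zeta_3=e^{2\pi \mathrm i/3}$.
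- **$C_n$ with $n=2,4,8$.** Here $Q(a)=\zeta^{a^2}$ with $\zeta$ a primitive $2n$-th root of unity. The odd squares modulo $2n$ are $\{1\}$, $\{1\}$ and $\{1,9\}$. So there are 2, 4 and 4 classes.
- **$C_2^2$ and $C_2^3$.** If $B$ is not alternating, it has an orthogonal basis, on which $Q=\pm\mathrm i$. The sum $\sum_aQ(a)$ detects the number of plus signs, which gives 3 and 4 classes. An alternating $B$ occurs only on $C_2^2$. It gives 2 more classes, with values $(1,1,-1)$ or $(-1,-1,-1)$ on the nonzero elements.
- **$C_2\times C_4$.** An element $b$ of order 4 has $B(b,2b)=-1$, since otherwise $2b$ lies in the radical. So there is an orthogonal basis $a,b$ with $Q(a)=\pm\mathrm i$ and $Q(b)^4=-1$. Passing to $a+2b,\ a+b$ changes the sign of $Q(a)$, so we may assume $Q(a)=\mathrm i$. The 4 remaining forms have distinct sums $\sum Q=2(1+\mathrm i)Q(b)$. In each, the elements of order 2 have $Q$-values $\mathrm i,-\mathrm i,-1$.

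Multiplying over Sylow subgroups gives the second table of Theorem 1. The total is $1+16+24+5+8+10=64$.

## 7. Non-pointed modular data

### 7.1. A formula for $S$

Keep the notation of §5. Let $(A,Q)$ describe $\mathcal M$, let $\varphi$ be the isometry of $A$ given by a generator of $C_\ell$, and put $\gamma=\sum_aQ(a)$. By (H), for $i,j\in I_1$,
$$\theta_i=Q(a)\ \text{ for } a\in F(i),\qquad S_{ij}=\sum_{a\in F(i),\ b\in F(j)}B(a,b).\tag{11}$$
Outside $I_1$ the twists sum to zero along each orbit, by (10). Hence $\tau=\ell\gamma$.

Let $G\subset I_1$ be the group of invertible objects, of order $\ell t$. All its twists equal 1. This is clear when $t=1$, and is checked below when $t=2$. For $X\notin I_1$, equation (10) gives $S_{Xj}=0$ for all $j\in I_1\setminus G$, while $S_{Xh}=d\chi_X(h)$ for $h\in G$.

Let $\lambda_X=\lambda_Y\ne1$, and apply (3) with $i=X$ and $k=Y^*$. Replacing $j$ by $gj$ multiplies the $j$-th term by $\lambda_j$, so only $I_1$ contributes. Thus
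$$d^2\sum_{h\in G}\chi_X(h)\overline{\chi_Y(h)}=\tau\,\theta_X^{-1}\theta_Y^{-1}S_{XY}.$$
Since $d^2|G|=D/\ell=\tau\bar\gamma$, we obtain
$$S_{XY}=\begin{cases}\bar\gamma\,\theta_X\theta_Y&\text{if }\chi_X=\chi_Y\text{ on }G,\\0&\text{otherwise.}\end{cases}\tag{12}$$

### 7.2. There are at most 19

**Rank 8.** Here $|A|=9$ and the involution $\varphi$ fixes only 0. Since $a+\varphi a$ is fixed, $\varphi=-1$. By §6 there are four forms. The form $\zeta_3^{a^2+b^2}$ has $\gamma=-3$, and the other three have $\gamma=3$.

The two objects of $I_{-1}$ have twists $\pm\theta$, so they are self-dual. Hence $S_{XX}=\gamma\theta^2$ is real, and $\theta^2=\pm1$. By §7.1, the form and the sign $\theta^2$ determine $(S,T)$. This gives at most 6 modular data with $c=0$ and at most 2 with $c=4$.

**Rank 10.** Here $|A|=4$ and $\varphi$ permutes the nonzero elements cyclically. So $A=C_2^2$, and by §6, $Q=-1$ on these elements. Thus $\gamma=-2$ and $c=4$.

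The set $I_{\zeta_3}$ is one orbit, and its twists are the three cube roots of a number $\kappa$. The set $I_{\zeta_3^2}$ consists of the duals. By §7.1 and $S_{XY^*}=\overline{S_{XY}}$, the number $\kappa$ determines $(S,T)$.

Apply (3) with $i=k=X\in I_{\zeta_3}$. Replacing $j$ by $gj$ multiplies the $j$-th term by $\zeta_3^2\lambda_j$, so only $I_{\zeta_3}$ contributes. By (12) the equation becomes $12\theta_X^5=12\theta_X^{-4}$. So $\kappa^3=1$, and there are at most 3 modular data.

**Rank 11.** Here $|A|=8$ and the involution $\varphi$ has exactly two fixed points. An involution of $C_2^3$ has at least four. So does an isometry of $C_2\times C_4$, because $Q$ separates the elements of order 2. Hence $A=C_8$ and $Q(a)=\zeta^{a^2}$, with $\zeta$ a primitive 16th root of unity.

The only nontrivial isometry is $\varphi=-1$. Its fixed points are 0 and 4, and $Q(4)=1$, so the twists on $G$ are indeed trivial. Put $\iota=\zeta^4=\pm\mathrm i$. Then $\gamma=2(1+\iota)$ and $c=\pm1$.

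Let $X\in I_{-1}$. If $G$ were cyclic with generator $h$, then $\chi_X(h)=\pm\mathrm i$. By (2), the four objects $h^kX$ would have distinct twists, so they would exhaust $I_{-1}$ and $X$ would be self-dual. But then $\chi_X$ is real. Therefore $G\cong C_2^2$.

Take $h\in G\setminus\{\mathbf 1,g\}$. Subtracting the second relation in (1) for $gh$ from that for $h$ gives $\sum_{X\in I_{-1}}\chi_X(h)=0$. So the two orbits in $I_{-1}$ carry the two different characters of $G$ that send $g$ to $-1$. These characters are real, and the twists in each orbit are opposite. Hence each $X\in I_{-1}$ is self-dual. Then $S_{XX}=\bar\gamma\theta_X^2$ is real, which means $\theta_X^4=\gamma/\bar\gamma=\iota$.

The two objects over $\{\pm1\}$ and $\{\pm3\}$ have twists $\pm\zeta$ and carry the third nontrivial character of $G$. They also satisfy (12), by (11) and the identity $\bar\gamma\zeta^2=2(\zeta^2+\zeta^{-2})$. The object $Z$ over $\{\pm2\}$ has twist $\iota$. Its row of $S$ equals 2 on $G$, $-4$ at $Z$, and 0 elsewhere. Finally, $S=1$ on $G\times G$.

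This description is symmetric in the three nontrivial characters of $G$. Each carries a pair of objects with twists $\pm\theta$, where $\theta^4=\iota$. So $(S,T)$ is determined by the multiset of the three values $\theta^2$. This multiset is
$$\{z,z,z\}\quad\text{or}\quad\{z,-z,-z\},$$
with $z$ a primitive 8th root of unity. There are at most 8 modular data.

### 7.3. All 19 occur

We use zesting [DGPRZ1] in the form of a condensed fibre product [DGPRZ2]. For $\ell=2$, let $\mathcal P$ be the pointed category on $C_2^2$ with $Q(a,b)=\mathrm i^{a^2-b^2}$ and boson $e=(1,1)$. For $\ell=3$, take $C_9$ with $Q(a)=\exp(2\pi\mathrm ia^2/9)$ and boson $e=3$.

Condense $g\boxtimes e$ in $\mathcal C\boxtimes\mathcal P$. By (H), the new simple objects are the orbits, all free, of pairs $(i,y)$ with $\lambda_iB(y,e)=1$. Such an orbit has dimension $d_i$ and twist $\theta_iQ(y)$. So the type and the twists on $I_1$ are unchanged. Outside $I_1$, each $\theta_i^\ell$ is multiplied by $\exp(2\pi\mathrm i/\ell)$.

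**Rank 8.** The six categories $\mathcal Z(\mathrm{Vec}_{S_3}^\omega)$ have rank 8 and $c=0$ [CGR]. Their twists determine the restrictions of $\omega$ to $C_2$ and $C_3$, and hence $\omega\in H^3(S_3,\mathbb C^\times)\cong C_6$. So they give six different modular data. The two equivariantized Tambara–Yamagami categories of [GNN, §5] for the form $\zeta_3^{a^2+b^2}$ give the two with $c=4$. The operation above also passes from either of these two data to the other.

**Rank 10.** The integral category $SU(3)_3$ has rank 10, and its fundamental object has twist $\exp(4\pi\mathrm i/9)$. So $\kappa=\zeta_3^2$. Its complex conjugate has $\kappa=\zeta_3$, and its zesting has $\kappa=1$.

**Rank 11.** The integral category $SO(8)_2$ has rank 11. Its vector object and its two spinor objects all have twist $\exp(7\pi\mathrm i/8)$. So it realizes $\{z,z,z\}$ with $z=\exp(-\pi\mathrm i/4)$, and its zesting realizes $\{z,-z,-z\}$. Galois conjugation moves $z$ through all four primitive 8th roots of unity.

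These $8+3+8=19$ modular data are distinguished by their dimensions and twists. This completes the proof of Theorem 1. ∎
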